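\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\go}{\mathfrak g_{\bar0}}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\OO}{\mathcal O}
\newcommand{\Bl}{\mathcal B}
\newcommand{\WW}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{D(2|1;\zeta)}
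\newcommand{\Wt}{\mathrm{WT}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\la}{\lambda}
\newcommand{\ee}{\mathbf e}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bV}{\mathbf V}
\newcommand{\bX}{\mathbf X}
\newcommand{\sh}[1]{\langle #1\rangle}

\title[Blocks of category $\OO$ for $\D$]{Koszul gradings and equivalences of blocks in category $\OO$ for $\D$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{exceptional Lie superalgebras, category $\OO$, Koszul algebras, Jantzen filtration, derived equivalence}
\subjclass[2020]{Primary 17B10}

\begin{document}

\begin{abstract}
We prove the conjecture of Cheng and Wang that the principal blocks of category $\OO$ for the Lie superalgebras $\D$ are equivalent for all $\zeta$. We classify the atypical integral blocks up to equivalence and up to derived equivalence. We show that every integral block is Koszul, compute the graded decomposition numbers of the atypical blocks, and identify the Jantzen filtrations of their Verma modules with the radical filtrations. The resulting character formula corrects some of the known formulae outside the principal block.
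\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
For a semisimple Lie algebra, the character formulae in category $\OO$ reflect a finer structure. A block is determined by Coxeter data \cite{So90}, and it carries a Koszul grading \cite{BGS96}. Among Lie superalgebras, Koszulity is known for $\mathfrak{gl}(m|n)$ \cite{BLW17}. For $\mathfrak{osp}(m|2n)$ it is conjectured; see the introduction of \cite{Ki26}, where $\mathfrak{pe}(2)$ is treated.

Let $\g=\D$, with $\zeta\in\C\setminus\{0,-1\}$. The blocks of finite-dimensional $\g$-modules were described by Germoni \cite{Ge00}. Cheng and Wang \cite{CW} classified the blocks of the category $\OO$ of modules with integral weights, and gave formulae for the Verma flags of its tilting and projective modules. Chen, Cheng and Luo \cite{CCL} computed the characters for non-integral weights. They also identified two of the three families of atypical non-integral blocks with blocks for $\mathfrak{gl}(1|1)$ and $\mathfrak{gl}(2|1)$, which are Koszul.

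For irrational $\zeta$, the only atypical integral block is the principal block $\Bl_0$. A rational $\zeta$ can be made positive by an isomorphism of Lie superalgebras. If $\zeta=p/d>0$ is in lowest terms, there is one further atypical block $\Bl_k$ for each $k\ge1$. We denote it by $\Bl_{a,b}$, where $(a,b)=(kp,kd)$. Every pair of positive integers arises once in this way.

\subsection{The goal}
Cheng and Wang conjectured that $\Bl_0$ does not depend on $\zeta$ \cite[Conjecture 4.3]{CW}. They also asked whether the blocks $\Bl_k$ are derived equivalent, whether $\OO$ has a Koszul grading, and what the Jantzen filtrations are. We prove the conjecture and answer these three questions.

\subsection{The main results and strategy}
Two blocks are called \emph{derived equivalent} if their bounded homotopy categories of projective modules are equivalent as $\C$-linear triangulated categories.

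\begin{thm}\label{thm:A}
\begin{enumerate}
\item The principal blocks $\Bl_0$ for all $\zeta\in\C\setminus\{0,-1\}$ are equivalent as highest weight categories.
\item The blocks $\Bl_{a,b}$ and $\Bl_{a',b'}$ are equivalent if and only if $\{a,b\}=\{a',b'\}$.
\item All the blocks $\Bl_{a,b}$ are derived equivalent to each other. None of them is derived equivalent to $\Bl_0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:B}
Every block of $\OO$ is Koszul. In $\Bl_0$ and in $\Bl_{a,b}$, the Verma modules have linear projective resolutions. Their Jantzen filtrations, in any direction not orthogonal to a root, coincide with their radical filtrations.
\end{thm}

The layers of these filtrations are given in Theorems~\ref{thm:char} and~\ref{thm:graded}. In $\Bl_{a,b}$ one formula describes all the indecomposable projectives, and their Verma flags are multiplicity free. This corrects those formulae of \cite{CW} for these blocks which contain a coefficient $2$; see Remark~\ref{rem:CW}. For this reason we take from \cite{CW} only the classification of blocks.

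The proof has three steps.
\begin{enumerate}
\item We deform $\OO$ over a power series ring in three variables. In suitable coordinates, its localizations in codimension one do not involve $\zeta$.
\item The endomorphism algebra of the projective-injective modules descends to the invariants of the Weyl group. Together with Step (1), this determines the algebra. For $\Bl_0$ it is glued from matrix orders and one Clifford algebra.
\item We reconstruct the block from this algebra. The construction is homogeneous, and so it produces a grading.
\end{enumerate}

The methods have several sources. Deformation and localization follow Soergel \cite{So90}, Andersen--Jantzen--Soergel \cite{AJS94} and Fiebig \cite{Fi03}. The use of a Whittaker functor in the role of Soergel's functor goes back to Backelin \cite{Ba97}, and for superalgebras to \cite{BG,CC}. Step (3) adapts Rouquier's treatment of highest weight covers \cite{Ro08}. The induction in the proof of Koszulity is a graded form of Vogan's argument \cite{Vo79}. The derived equivalences come from two-term tilting complexes of Okuyama--Rickard type, and were suggested by those of Chuang and Rouquier \cite{CR08}.

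\subsection{Some further questions}
We do not treat non-integral weights, where Koszulity of the third family in \cite{CCL} remains to be examined. We realize the algebra of each block as an endomorphism algebra and prove that it is quadratic, but we do not list its relations.

\subsection{Organization}
Section~\ref{sec:def} sets up the deformed category, and Section~\ref{sec:char} determines the characters. Theorem~\ref{thm:A}(1) is proved in Section~\ref{sec:rec}, and Theorem~\ref{thm:B} in Section~\ref{sec:koszul}. The rest of Theorem~\ref{thm:A} is proved in Section~\ref{sec:der}.

\section{The deformed category $\OO$}\label{sec:def}

\subsection{Preliminaries on $\D$}
We write $\nu=(\nu_1,\nu_2,\nu_3)$ for the weight $\nu_1\delta+\nu_2\epsilon_1+\nu_3\epsilon_2$, and $\ee_i$ for the coordinate vectors. The invariant form is
\[
(\nu,\mu)=-(1+\zeta)\nu_1\mu_1+\nu_2\mu_2+\zeta\nu_3\mu_3 .
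\]
The positive roots are the even roots $2\ee_i$ and the odd roots $(1,\pm1,\pm1)$, and $\rho=(-1,1,1)$. They are the roots on which $\hgt\nu=3\nu_1+\nu_2+\nu_3$ is positive. We have $\go\cong\mathfrak{sl}_2^{\oplus3}$, and the Weyl group $W$ is generated by the sign changes $s_1,s_2,s_3$.

For $\nu\in\Z^3$, let $M_\nu$, $L_\nu$ and $P_\nu$ be the Verma module of highest weight $\nu-\rho$, its simple head and its projective cover. A module with integral weights is $\Z_2$-graded by the first coordinate of the weight, so we ignore parity.

A typical block is equivalent to the principal block of a sum of copies of $\mathfrak{sl}_2$ \cite{Go02}, and is therefore Koszul. From now on $\Bl$ is either $\Bl_{a,b}$, with $\zeta=a/b$, or $\Bl_0$, with $\zeta$ arbitrary and $a=b=0$. Put
\[
(n_1,n_2,n_3)=(0,-a,b),\qquad \nu^n=(n-n_1,\,n-n_2,\,n-n_3),\qquad \omega=(1,1,1).
\]
By \cite[Propositions 3.1 and 4.2]{CW}, the simple objects of $\Bl$ are indexed by $\Wt=\bigcup_nW\nu^n$. Here $n\in\Z$ for $\Bl_{a,b}$, and $n\ge0$ for $\Bl_0$. The elements of $W\nu^n$ are said to have \emph{level} $n$.

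We make $\Wt$ into a labelled graph. Its \emph{even edges} are the pairs $\{\nu,s_i\nu\}$ with $\nu_i\ne0$, labelled $2\ee_i$. Its \emph{odd edges} are the pairs $\{\nu,\nu+\gamma\}$, labelled $\gamma$, where $\gamma$ is a positive odd root and $(\nu,\gamma)=0$. Each edge has a \emph{top} and a \emph{bottom}, according to $\hgt$.

Since $(\nu^n,\omega)=0$ and $(\nu^n,s_i\omega)=-2(n-n_i)(\ee_i,\ee_i)$, the odd edges are exactly the $W$-conjugates of the pairs $\{\nu^n,\nu^{n+1}\}$. They form \emph{lines} $w(\nu^0+\Z\omega)$, eight in $\Bl_{a,b}$ and four in $\Bl_0$. In particular, the graph of $\Bl_0$ is independent of $\zeta$.

\subsection{Deformation}
Let $R=\C[x_1,x_2,x_3]$ be the ring of polynomial functions of a weight $\tau$, where $x_i=(\tau,\ee_i)$. We identify a root $\beta$ with $(\tau,\beta)=\sum\beta_ix_i$. In these coordinates neither the roots nor the action of $W$ involve $\zeta$.

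Let $S=\C[[x_1,x_2,x_3]]$, with maximal ideal $\m$ and fraction field $K$. The letter $\p$ denotes a prime of $S$ of height one, and a subscript $\p$ denotes completed localization. We often use that a map of reflexive $S$-modules is an isomorphism if it is so at every $\p$.

Let $\OO_S$ be the category of finitely generated $\g\otimes S$-modules which have weights in $\Z^3+\tau$ and are locally finite for the positive root vectors. Its Verma modules and their duals are denoted by $\Delta(\nu)$ and $\nabla(\nu)$. The following facts are standard for $\go$ \cite{So90,Fi03}, and they pass to $\g$ by means of the exact functor $\Ind=U(\g)\otimes_{U(\go)}-$.

Every projective is a summand of a module induced from a projective $\go$-module, and has a Verma flag. If $P$ is projective and $M$ has a Verma flag, then $\Hom(P,M)$ is $S$-free and commutes with base change. The indecomposable projectives $P(\la)$ lift the $P_\la$, and BGG reciprocity holds. The same statements hold over $S_\p$. Let $\Bl_S$ be the summand of $\OO_S$ which lifts $\Bl$.

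\begin{lem}\label{lem:local}
Let $\nu\in\Wt$. The module $\Delta(\nu)_\p$ is projective, unless $\p=(\beta)$ and $\nu$ is the bottom of an edge $E=\{\nu,\nu'\}$ labelled $\beta$. In that case its projective cover $P_E$ is an extension of $\Delta(\nu)_\p$ by $\Delta(\nu')_\p$, and
\[
\End(P_E)=\{(f,f')\in S_\p^2\mid f\equiv f'\bmod\beta\}.
\]
Moreover, the canonical map $\Hom(P_E,\Delta(\nu')_\p)\to\Hom(P_E,\nabla(\nu')_\p)$ is multiplication by $\beta$, up to a unit.
\end{lem}

\begin{proof}
Let $M(\nu)$ be the Verma module over the residue field of $\p$, with head $L(\nu)$ and Jantzen filtration $M^j(\nu)$. By the Shapovalov determinant formula \cite[Chapter 10]{Mu12}, the sum $\sum_{j\ge1}[M^j(\nu)]$ vanishes unless $\p=(\beta)$ and $\nu$ is the top of an edge labelled $\beta$. For $\beta=2\ee_i$ it is then $[M(s_i\nu)]$, the class of a simple module. For odd $\beta$ it is $N_{\nu-\beta}$, where $N_\nu=\sum_{j\ge0}(-1)^j[M(\nu-j\beta)]$.

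In the odd case, suppose that for all $\nu$ on the line we have $N_\nu\equiv[L(\nu)]$ modulo the $[L(\nu-j\beta)]$ with $j\ge r$. This holds for $r=1$. Then $[M^1(\nu)]\equiv[L(\nu-\beta)]$ modulo those with $j\ge r+1$. The identity $N_\nu=[M(\nu)]-N_{\nu-\beta}$ now gives the hypothesis for $r+1$. Hence $N_\nu=[L(\nu)]$.

In both cases $M^1(\nu)$ is simple and $M^2(\nu)=0$. This gives the last assertion, and BGG reciprocity gives the Verma flags. Finally, $\End(P_E)$ is a local subalgebra of $S_\p^2$. It contains the Casimir element, whose two eigenvalues differ by $2(\tau,\nu'-\nu)$, a nonzero multiple of $\beta$.
\end{proof}

We record a consequence. Let $P$ and $P'$ be indecomposable projectives over $S_\p$ with a common Verma factor $\Delta(\nu)_\p$. On this factor,
\begin{equation}\label{eq:comp}
\Hom(P',P)\circ\Hom(P,P')=
\begin{cases}S_\p&\text{if }P\cong P',\\ \p S_\p&\text{otherwise.}\end{cases}
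\end{equation}
Indeed, in the second case one of the two modules covers $\Delta(\nu)_\p$, and the other is $P_E$ for an edge $E$ with top $\nu$. The composites are then all the maps $P_E\to\Delta(\nu)_\p\subset P_E$.

For a projective $P\in\Bl_S$, put $m_P(\nu)=(P:\Delta(\nu))$. This function determines $P$. For an edge $E$ labelled $\beta$, let $m_P(E)$ be the multiplicity of $P_E$ in $P_{(\beta)}$. If $E$ has top $\nu$, this number is $m_P(s_i\nu)$ for $\beta=2\ee_i$, and $\sum_{j\ge1}(-1)^{j-1}m_P(\nu-j\beta)$ for odd $\beta$. Define
\[
\ell_P(\nu)=\sum_{E\text{ with top }\nu}m_P(E).
\]

\begin{lem}\label{lem:num}
\begin{enumerate}
\item The determinant of $\Hom(P,\Delta(\nu))\to\Hom(P,\nabla(\nu))$ is, up to a unit, a product of $\ell_P(\nu)$ roots.
\item If $m_P(\nu)=1$, then $P(\nu)$ is a summand of $P$ if and only if $\ell_P(\nu)=0$.
\item If $m_P(\nu)=1$ and $m_P(\{\nu,\nu'\})>0$, then the indecomposable summand of $P$ containing $\Delta(\nu)$ also contains $\Delta(\nu')$.
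\end{enumerate}
\end{lem}

\begin{proof}
Parts (1) and (3) follow from Lemma~\ref{lem:local}. Modulo $\m$, the image of the map in (1) is $\Hom(P,L_\nu)$. This gives (2).
\end{proof}

For $i=2,3$ there is another Borel subalgebra with the same even part, whose odd roots are those with $\gamma_i=1$. It defines the same category $\OO$, and the same Verma characters after the $\rho$-shift. Both lemmas hold for it, with the odd edges oriented by the $i$th coordinate.

\subsection{Wall-crossing functors}
Let $f_1,f_2,f_3$ be the negative root vectors of $\go$, and let $Z_0$ be the center of $U(\go)$. Put
\[
Y=U(\g)\Big/\sum(f_i-1)U(\g),\qquad \WW=\End_{U(\g)}(Y),\qquad \Gamma M=Y\otimes_{U(\g)}M=M\Big/\sum(f_i-1)M .
\]
Define $Y_0$, and $\Gamma$ on $\go$-modules, in the same way. By the theorem of Kostant and Skryabin \cite{Ko78,Sk02}, a right $U(\go)$-module on which the $f_i-1$ act locally nilpotently is obtained from their joint kernel by applying $-\otimes_{Z_0}Y_0$. Hence $Y=\WW\otimes_{Z_0}Y_0$, and
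\begin{equation}\label{eq:ind}
\Gamma(\Ind N)=\WW\otimes_{Z_0}\Gamma N .
\end{equation}

\begin{prop}\label{prop:theta}
The functor $\Gamma$, with values in $\WW\otimes S$-modules, is fully faithful on the projectives of $\OO_S$. Its image is stable under $\theta_i=-\otimes_{S^{s_i}}S$. The resulting functors on projectives satisfy
\[
m_{\theta_iP}(\nu)=m_P(\nu)+m_P(s_i\nu).
\]
\end{prop}

\begin{proof}
Consider first $\mathfrak{sl}_2$ over $\C[[x]]$. Its indecomposable projectives are the Verma modules $\Delta(r)$ with $r\ge0$, and the extensions $P(-r)$ of $\Delta(-r)$ by $\Delta(r)$ with $r\ge1$. The module $\Gamma\Delta(r)$ has rank one. The module $\Gamma P(-r)$ has rank two, and it is cyclic over the center because the Casimir element is not a scalar modulo $x$. Thus $\Gamma P(-r)=\theta\,\Gamma\Delta(r)$, while $\theta$ doubles $\Gamma P(-r)$ and $\Gamma\Delta(0)$. Full faithfulness is read off from the known homomorphisms between these modules (cf.~\cite{So90,Ba97}). Taking outer tensor products gives the first two assertions for $\go$.

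Projective $\g$-modules restrict to projective $\go$-modules. So for projectives $N$ over $\go$ and $P$ over $\g$, \eqref{eq:ind} gives
\[
\Hom_\g(\Ind N,P)=\Hom_{Z_0\otimes S}(\Gamma N,\Gamma P)=\Hom_{\WW\otimes S}(\Gamma\Ind N,\Gamma P).
\]
Also $\theta_i$ commutes with $\WW\otimes_{Z_0}-$. This proves the first two assertions for $\g$.

The Casimir element of $\g$ acts through $\WW$. The module $\Gamma\Delta(\nu)$ has rank $16$, and the eigenvalue on it is $(\nu+\tau,\nu+\tau)-(\rho,\rho)$, which determines $\nu$. Over $K$, the module $\theta_iX$ is the sum of $X$ and its twist by $s_i$. The formula follows.
\end{proof}

\section{Character formulae in $\OO$}\label{sec:char}

\subsection{Verma flags of projectives}
Let $J\subseteq\{1,2,3\}$. For $\Bl_{a,b}$, a \emph{$J$-interval} is an interval $I=[m,m']$ whose ends are consecutive elements of $\Z\setminus\{n_i\mid i\in J\}$. For $\Bl_0$, it is an interval $[n,n+1]$ with $n\ge1$. Put
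\[
\Sigma(J,I)=\{\nu\in\Wt\mid \text{the level of $\nu$ lies in $I$, and }\nu_i\ge0\text{ for all }i\in J\}.
\]
Let $\la(J,I)$ be the following element of this set. Its coordinates outside $J$ are $\le0$. Its level is the point of $I$ nearest to $0$ if $1\in J$, and the point farthest from $0$ if $1\notin J$.

One recovers $J$ from $\la=\la(J,I)$: it contains $1$ exactly when $\la_1\ge0$, and it contains $i\in\{2,3\}$ exactly when $\la_i>0$. It follows that $(J,I)\mapsto\la(J,I)$ is a bijection onto $\Wt$ for $\Bl_{a,b}$. For $\Bl_0$ it misses the five weights $0$ and $(-1,\pm1,\pm1)$.

\begin{thm}\label{thm:char}
For $\la=\la(J,I)$ we have the Verma flag
\[
P_\la=\sum_{\nu\in\Sigma(J,I)}M_\nu .
\]
In $\Bl_0$, put $P^{(1)}=P_0$, $P^{(2)}=P_{-1,1,-1}$ and $P^{(3)}=P_{-1,-1,1}$. The five remaining flags are
\begin{gather*}
P^{(i)}=M_0+\sum_{\nu\in W\omega,\ \nu_i=1}M_\nu,\qquad P_{-1,-1,-1}=2M_0+\sum_{\nu\in W\omega}M_\nu,\\
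P_{-1,1,1}=M_{-1,1,1}+M_0+M_{1,-1,1}+M_{1,1,-1}+2M_{1,1,1}+M_{2,2,2}.
\end{gather*}
\end{thm}

\begin{proof}
\emph{Step 1: indecomposability.} In $\Bl_{a,b}$, a line meets $\Sigma=\Sigma(J,I)$ in one edge or not at all. Indeed, each interior point of $I$ is some $n_i$ with $i\in J$, and it imposes one of the conditions $n\ge n_i$, $n\le n_i$ on the level. The other sign conditions are constant on $I$. In $\Bl_0$, a line meets $\Sigma$ in at most two edges, which are not adjacent.

Hence, if $m_P$ is the characteristic function of $\Sigma$, then $m_P(E)$ is $1$ for the edges inside $\Sigma$ and $0$ for all others. The graph $\Sigma$ is connected, and $\la(J,I)$ is not the top of any of its edges. By Lemma~\ref{lem:num}, $P=P(\la(J,I))$. It remains to construct such a module $P$, which we denote by $P(J,I)$.

\emph{Step 2: the case $J=\{1,2,3\}$.} If all $\mu_i\ge0$, then the $\go$-Verma module of highest weight $\mu-\omega$ is projective. The Verma flag of the induced module is indexed by the multiset
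\begin{equation}\label{eq:Xi}
\mu+\{\pm2\ee_1,\ \pm2\ee_2,\ \pm2\ee_3,\ (\pm1,\pm1,\pm1),\ 0,\ 0\}.
\end{equation}
Let $\la=\la(J,I)$ have level $n$, and take $\mu=\la+2\ee_1$. By the symmetry which exchanges $a$ and $b$, we may assume $n\ge0$. The elements of \eqref{eq:Xi} have the form $\la+\eta$ with $|\eta_2|,|\eta_3|\le\eta_1$. Such an element can only have level $\pm(n+\eta_1)$.

For the level $n+\eta_1$, the second coordinate forces $\eta_2=\eta_1$. So $\eta$ is $0$, $(1,1,\pm1)$ or $(2,2,0)$. The third coordinate admits exactly one of $(1,1,\pm1)$, and it admits $(2,2,0)$ if and only if $n+1=b$. In $\Bl_{a,b}$, a negative level requires $|n-b|\ge n+b$, that is, $n=0$; then the symmetric argument applies. So the component of the induced module in $\Bl_S$ is $P(J,I)$.

\emph{Step 3: removing $i$ from $J$.} Let $J'=J\setminus\{i\}$. By Proposition~\ref{prop:theta}, the flag of $P=\theta_iP(J,I)$ is the sum of the sets $\Sigma(J',I')$ over the $J'$-intervals $I'\subseteq I$. If $n_i\notin I$, there is one such interval, and we are done.

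Otherwise there are two, $[m,n_i]$ and $[n_i,m']$. Use the Borel subalgebra whose odd roots have $\gamma_i=1$. At each of the levels $m$ and $m'$, take the vertex of the flag whose coordinates outside $J'$ are $\le0$. Both vertices have $m_P=1$ and $\ell_P=0$. By Lemma~\ref{lem:num}(2), they lie in different summands of $P$. By Lemma~\ref{lem:num}(3), these summands contain $\Sigma(J',[m,n_i])$ and $\Sigma(J',[n_i,m'])$ respectively. This exhausts the flag.

\emph{Step 4: the five remaining modules.} Taking $\mu=2\ee_i$ in \eqref{eq:Xi} gives the flag of $P^{(i)}$. The module $\theta_1P^{(1)}$ has the flag stated for $P_{-1,-1,-1}$. These modules are indecomposable by Lemma~\ref{lem:num}(3). For the latter, note that the summand containing level $1$ contains both edges at $0$ on a line, and hence both copies of $\Delta(0)$.

Finally, $\mu=\omega$ gives the flag stated for $P_{-1,1,1}$. Here $\ell_P=1$ at $0$, $(1,-1,1)$, $(1,1,-1)$ and $2\omega$. So the only other possible summand is $P(\omega)$. It does not occur, because $L_\omega$ is the adjoint module, which has no $\go$-invariants.
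\end{proof}

Put $Q_n=P(\emptyset,[n,n+1])$, and in $\Bl_0$ put $Q_0=P(-\omega)$. Comparing flags, we obtain
\begin{equation}\label{eq:theta}
\begin{gathered}
\theta_iP(J,I)=\bigoplus_{I'\subseteq I}P(J\setminus\{i\},I')\quad(i\in J),\qquad \theta_iP^{(i)}=Q_0,\\
\theta_iP(-1,1,1)=P^{(j)}\oplus P^{(k)}\oplus P(\{j,k\},[1,2])\quad(\{i,j,k\}=\{1,2,3\}).
\end{gathered}
\end{equation}
In all other cases $\theta_iP(\la)=P(\la)^{\oplus2}$. In particular, $\theta_1\theta_2\theta_3P$ is always a sum of modules $Q_n$. For $i=2,3$, every summand $P(\la)$ of $\theta_iP$ has $\la_i\le0$.

\subsection{Comparison with earlier formulae}
\begin{rem}\label{rem:CW}
For $\Bl_0$, Theorem~\ref{thm:char} agrees with \cite{CW}. For $\Bl_{a,b}$, the flags with a coefficient $2$ in \cite[Sections 4--6]{CW} belong to decomposable modules. For example, the flag of length six assigned to $P^{++-}_{kd-1}$ in \cite[Proposition 4.10]{CW} is that of
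\[
P(\{1,2\},[b-1,b])\oplus P(\{1,2\},[b,b+1]).
\]
The discrepancy can also be seen from ranks over $\C[f_1,f_2,f_3]$. In the notation of \cite{CW}, the module $M_{kd}^{--\circ}$ has rank $16$ and $L_{kd+1}^{---}$ has rank $8$. The multiplicity $2$ in \cite[Proposition 4.17]{CW} would force $L^{--\circ}_{kd}$ to have rank $0$. But this module is the socle of a projective-injective module, so it embeds in a Verma module.
\end{rem}

\section{Equivalence of the principal blocks}\label{sec:rec}

\subsection{The algebra of the modules $Q_n$}
Put
\[
A=\bigoplus_{\la,\mu}\Hom(P(\la),P(\mu)),\qquad B=\bigoplus_{m,n}\Hom(Q_m,Q_n),\qquad VM=\bigoplus_n\Hom(Q_n,M).
\]
We identify $\Bl_S$ with the category of finitely generated right $A$-modules. Then $V$ is an exact functor to right $B$-modules. Let $1_n\in B$ be the identity of $Q_n$, and let $\Lambda=S^W$.

Let $P$ be projective, and let $Q'$ be an indecomposable summand of $\Gamma P$ as a $\WW\otimes\Lambda$-module. The ring $\End(Q'\otimes_\Lambda S)=\End(Q')\otimes_\Lambda S$ is local. Since $\Gamma P\otimes_\Lambda S=\Gamma\theta_1\theta_2\theta_3P$, we have $Q'\otimes_\Lambda S\cong\Gamma Q_n$ for some $n$. Every $n$ occurs, and it determines $Q'=Q'_n$ by the Krull--Schmidt theorem. Therefore
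\begin{equation}\label{eq:descent}
B=B'\otimes_\Lambda S,\qquad\text{where }B'=\bigoplus_{m,n}\Hom_{\WW\otimes\Lambda}(Q'_m,Q'_n).
\end{equation}
Moreover, $VP$ is a projective $B'$-module, and $V\theta_iP=VP\otimes_{S^{s_i}}S$.

The algebra $B\otimes_SK$ is a sum of $2\times2$ matrix algebras, one for each $\nu\in\Wt$. By \eqref{eq:descent}, $W$ acts on $B$ with invariants $B'$. The Casimir element is fixed by $W$ and separates the matrix factors, so $w$ carries the factor $\nu$ to the factor $w\nu$. Thus an element of $B'$ is determined by its components at the $\nu^n$.

We now define a model for $B'$. Leave aside level $0$ of $\Bl_0$ for the moment. Let $O_n\subseteq S$ be the ring of invariants of the stabilizer of $\nu^n$. Put $\pi_n=\omega$ if the stabilizer is trivial, and $\pi_n=\omega\cdot s_i\omega$ if it is $\{1,s_i\}$. Then $O_n$ is regular, and $O_n/(\pi_n)=S/(\omega)$. Put
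\[
H_n=\begin{pmatrix}O_n&O_n\\ \pi_nO_n&O_n\end{pmatrix},
\]
and let $\chi_n^-,\chi_n^+\colon H_n\to S/(\omega)$ be the two diagonal entries. For level $0$ of $\Bl_0$, put $z=\frac12(x_3^2-x_1^2-x_2^2)$ and
\[
H_0=\Cl=\Lambda\langle u_1,u_2\rangle\big/(u_1^2=x_1^2,\ u_2^2=x_2^2,\ u_1u_2+u_2u_1=2z),\qquad \chi_0^+(u_i)=x_i.
\]

\begin{prop}\label{prop:B}
As $\Lambda$-algebras,
\[
B'\cong\Big\{(h_n)\in\bigoplus_nH_n\ \Big|\ \chi_n^+(h_n)=\chi^-_{n+1}(h_{n+1})\text{ for all }n\Big\}.
\]
\end{prop}

\begin{proof}
Suppose that the flag of $Q_n$ is multiplicity free. By Lemma~\ref{lem:local}, $\End(Q_n)$ consists of the families $(f_\nu)$ in $S$, indexed by the levels $n$ and $n+1$, which are congruent along each edge modulo its label. For invariant families the even congruences are automatic. So $1_nB'1_n$ is the ring of pairs in $O_n\times O_{n+1}$ which agree modulo $\omega$. It maps onto both factors.

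The spaces $1_nB'1_{n-1}$ and $1_{n-1}B'1_n$ are supported on level $n$. They are $O_n$-modules of rank one which are free over $\Lambda$. Since $O_n$ is regular, they are free over $O_n$. The summands of $(Q_{n-1})_\p$ and $(Q_n)_\p$ containing $\Delta(\nu^n)_\p$ are non-isomorphic exactly when $\p$ divides $\pi_n$. By \eqref{eq:comp}, we can choose generators with product $\pi_n$. All other off-diagonal spaces vanish. This proves the proposition for $\Bl_{a,b}$.

For $\Bl_0$ it remains to compute $1_0B'1_0$. Write its elements as pairs $(h,f)$, where $h$ and $f$ are the components at $0$ and $\omega$. Let $H$ be the ring of all $h$ that occur. By Lemma~\ref{lem:local} and \eqref{eq:comp}, the order $H\otimes_\Lambda S_\p$ is maximal unless $\p=(\beta)$ is odd. In that case it consists of the matrices which are triangular modulo $\beta$, and the diagonal entries modulo $\beta$ are the components at $\pm\beta$.

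Let $\pi_0\in\Lambda$ be the product of the four positive odd roots. The local description shows that $1_0B'1_0$ contains $(\pi_0\Lambda,0)$, and that its projection to $H$ has kernel $(0,\omega S)$.

The endomorphism $x_i\otimes1$ of $Q_0=\theta_iP^{(i)}$ has component $\nu_ix_i$ at each $\nu\in W\omega$. Averaging over $W$ gives elements $(u_i,x_i)\in1_0B'1_0$ for $i=1,2$. The eigenvalues of $u_i$ modulo $\omega$ are $\pm x_i$. So the trace of $u_i$, which lies in $\Lambda$, is divisible by $\pi_0$, and we may arrange that it is zero. Then $G_{ij}=\frac12(u_iu_j+u_ju_i)$ lies in $\Lambda$ and is congruent to $x_ix_j$ modulo $\omega$. Hence
\[
G=G^0+\pi_0C,\qquad G^0=\begin{pmatrix}x_1^2&z\\ z&x_2^2\end{pmatrix},
\]
for a symmetric matrix $C$ over $\Lambda$.

Since $\pi_0=-4\det G^0$, we have $G=G^0(1+N)$ with $N=-4\operatorname{adj}(G^0)\,C$. The entries of $N$ lie in $\m$, and $G^0N$ is symmetric. So the power series $g=(1+N)^{-1/2}$ satisfies $g^{t}Gg=G^0$. Also $(x_1,x_2)\operatorname{adj}(G^0)\equiv0$ modulo $\omega$, so $(x_1,x_2)g\equiv(x_1,x_2)$. Replacing $(u_1,u_2)$ by $(u_1,u_2)g$, we obtain elements $(u_i,x_i)$ for which the $u_i$ satisfy the relations of $\Cl$.

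Thus $\Cl\subseteq H$. The order $\Cl$ is $\Lambda$-free with reduced discriminant $\pi_0$, so the two orders agree at every $\p$. Hence $H=\Cl$, and $1_0B'1_0=\{(h,f)\mid\chi_0^+(h)=f\bmod\omega\}$.
\end{proof}

For an odd edge $E$ labelled $\beta$, the module $VP_E$ is the unique indecomposable projective $B_{(\beta)}$-module whose support is $E$. So the following description uses only $B$ and the graph.

\begin{lem}\label{lem:verma}
Up to isomorphism, $V\Delta(\nu)$ is the only $S$-free $B$-lattice in the simple $B\otimes K$-module indexed by $\nu$ with the following property: for each odd edge $E$ with bottom $\nu$, its localization at the label of $E$ is a quotient of $VP_E$.
\end{lem}

\begin{proof}
The image of $B_\p$ in the factor $\nu$ is a maximal order, unless $\p$ is the label of such an edge $E$. In that case there are two homothety classes of lattices, and the property selects one. So two lattices with the property are homothetic at every $\p$. They are reflexive and $S$ is factorial, so they are homothetic.
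\end{proof}

Explicitly, let $\nu=w\nu^n\ne0$. Then $V\Delta(\nu)=S\oplus S$. The ring $O_n$ acts through $w$, and the two off-diagonal generators of $H_n$ act by complementary factors of $w(\pi_n)$. In $\Bl_0$, the module $V\Delta(0)$ is the $\Cl\otimes S$-module with one generator $v$ and the relation
\begin{equation}\label{eq:V0}
vu_1=x_1v .
\end{equation}
It has the basis $v,vu_2$. It has the required property because $u_1$ takes the value $x_1$ on each edge $\{0,\beta\}$ with $\beta$ positive, and the value $-x_1$ on $\{-\beta,0\}$.

\subsection{Reconstruction of the block}

\begin{lem}\label{lem:faith}
Let $M,N\in\Bl_S$ have Verma flags.
\begin{enumerate}
\item We have $\Hom(M,N)=\Hom_B(VM,VN)$.
\item If no Verma factor of $M$ has height greater than $\hgt\nu$, then
\[
\Ext^1(M,\Delta(\nu))=\Ext^1_B(VM,V\Delta(\nu)).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $G$ be the right adjoint of $V$. We first claim that for every ideal $\mathfrak a\subseteq\m$, the unit $N/\mathfrak aN\to GV(N/\mathfrak aN)$ is injective. This means that $V$ kills no nonzero submodule $N'$ of $N/\mathfrak aN$.

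The $f_i$ act injectively on $N/\mathfrak aN$. So a $\go$-highest weight vector of $N'$ generates a $\go$-Verma module over a quotient of $S$. Hence $N'$ has a simple antidominant $\go$-subquotient. Let $N_0$ be its projective cover, so that $\Hom(\Ind N_0,N')\ne0$. Each $\theta_i$ doubles $\Ind N_0$. By \eqref{eq:theta}, the component of $\Ind N_0$ in $\Bl_S$ is therefore a sum of modules $Q_n$. This proves the claim.

(1) Let $0\ne y\in\m$. Since $GVN/yGVN$ embeds in $GV(N/yN)$, the claim shows that the cokernel of $N\to GVN$ has no $y$-torsion. This cokernel vanishes over $K$, so it is zero.

(2) Put $N=\Delta(\nu)$ and $F=R^1G(VN)$. By (1), there is an exact sequence
\[
0\to\Ext^1(M,N)\to\Ext^1_B(VM,VN)\to\Hom(M,F).
\]
The $y$-torsion of $F$ is the cokernel of $N/yN\to GV(N/yN)$. Let $y,y'$ be a regular sequence. By the claim for $\mathfrak a=(y,y')$, this cokernel has no $y'$-torsion. So the torsion module $F$ has no associated prime of height at least two. It therefore suffices to show that $\Hom(M_\p,F_\p)=0$ for every $\p$.

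For an indecomposable projective $P$ over $S_\p$, we have $\Hom(P,F_\p)=\Ext^1_{B_\p}(VP,VN_\p)$. This vanishes if $P$ is a summand of some $(Q_n)_\p$. Otherwise $P=\Delta(\nu')_\p$, where $\nu'$ is the top of an even edge $E$ whose label generates $\p$. The group is then computed over $\End(P_E)$, and it vanishes unless $\nu$ is the bottom of $E$. So the only possible composition factor of $F_\p$ has highest weight $\nu'$ with $\hgt\nu'>\hgt\nu$. It is not a composition factor of $M_\p$.
\end{proof}

For $\la\in\Wt$, define $B$-modules $X^h$ for $h\ge\hgt\la$ as follows. Start with $X^{\hgt\la}=V\Delta(\la)$. For each $\nu$ of height $h$, choose a minimal set of generators of the $S$-module $\Ext^1_B(X^{h-1},V\Delta(\nu))$, say $r_\nu$ in number. Let
\begin{equation}\label{eq:rec}
0\to\bigoplus_{\hgt\nu=h}V\Delta(\nu)^{\oplus r_\nu}\to X^h\to X^{h-1}\to0
\end{equation}
be the corresponding extension. Two minimal sets of generators differ by an invertible matrix, so $X^h$ is well defined up to isomorphism.

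\begin{thm}\label{thm:rec}
The sequence $X^h$ stabilizes at a module $X(\la)\cong VP(\la)$. Consequently
\[
A\cong\bigoplus_{\la,\mu}\Hom_B(X(\la),X(\mu)).
\]
\end{thm}

\begin{proof}
Let $P^h$ be the quotient of $P(\la)$ which retains the Verma factors of height at most $h$. It is an extension of $P^{h-1}$ by a direct sum of Verma modules of height $h$.

Let $\hgt\nu=h$. The kernel of $P(\la)\to P^h$ has no nonzero map to $\Delta(\nu)$, so $\Ext^1(P^h,\Delta(\nu))=0$. Hence the classes of the extension generate $\Ext^1(P^{h-1},\Delta(\nu))$. They do so minimally, since otherwise $\Delta(\nu)$ would split off from $P^h$, which has a simple head. By Lemma~\ref{lem:faith}(2) and induction, $VP^h\cong X^h$. The last assertion follows from Lemma~\ref{lem:faith}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
By Proposition~\ref{prop:B} and Lemma~\ref{lem:verma}, the data which enter \eqref{eq:rec} for $\Bl_0$ do not depend on $\zeta$. So neither does the algebra $A/\m A$, together with the labelling of its idempotents by $\Wt$. Its category of finite-dimensional modules is $\Bl_0$. The resulting equivalences send $L_\la$ to $L_\la$, and hence $M_\la$ to $M_\la$.
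\end{proof}

\section{Koszul gradings and Jantzen filtrations}\label{sec:koszul}

\subsection{Graded decomposition numbers}
Replace $S$ by $R$ in the model of Proposition~\ref{prop:B}. Put $\deg x_i=\deg u_i=2$, and give both off-diagonal generators of $H_n$ the degree $\frac12\deg\pi_n$. We obtain a graded $R$-algebra $\bB$ with completion $B$. It has an anti-involution which exchanges the off-diagonal generators and fixes the $u_i$. The explicit lattices above have graded forms $\bV(\nu)$.

Carry out \eqref{eq:rec} with homogeneous generators. Since $\Ext^1$ commutes with completion, this gives graded modules $\bX(\la)$ with completions $X(\la)$. Put
\[
\bA_R=\bigoplus_{\la,\mu}\Hom_\bB(\bX(\la),\bX(\mu)),\qquad \bA=\bA_R\otimes_R\C .
\]
Then $\bA$ is a graded form of the algebra of $\Bl$. We keep the notation $\Delta(\nu)$, $P(\la)$, $M_\nu$, $L_\la$ for the graded lifts with heads in degree $0$. The shift $\sh1$ raises degrees by one.

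Lemma~\ref{lem:faith} holds in the graded setting, since it can be checked after completion. We also use the standard fact that completion preserves indecomposability, and that an indecomposable graded module is determined by its completion up to shift.

\begin{lem}\label{lem:dual}
After shifting the $\bX(\la)$, the algebra $\bA_R$ has a graded $R$-linear anti-automorphism which fixes the identity of each $\bX(\la)$.
\end{lem}

\begin{proof}
On $S$-free objects of $\Bl_S$, compose the Chevalley duality with the $S$-linear duality of $A$-modules. This gives an isomorphism $A\cong A^{\rm op}$ which preserves the labels of projective and Verma modules. So Lemmas~\ref{lem:verma} and~\ref{lem:faith} hold for $A^{\rm op}$.

Identify $\bB^{\rm op}$ with $\bB$ by the anti-involution. By Lemma~\ref{lem:verma}, $V$ sends the standard $\bA_R^{\rm op}$-modules to shifts of the $\bV(\nu)$. By the proof of Theorem~\ref{thm:rec}, it sends the indecomposable projectives to shifts $\bX(\la)\sh{c_\la}$. This gives an anti-automorphism which changes the degree of the $(\la,\mu)$ component by $\pm(c_\la-c_\mu)$. Shifting each $\bX(\la)$ by $\pm c_\la/2$ makes it homogeneous.
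\end{proof}

The lemma allows half-integral degrees, but the next theorem shows that none occur in $\bA$. Let $d_{\la\nu}(q)=\sum_j[M_\nu:L_\la\sh j]\,q^j$. By Lemma~\ref{lem:dual}, this is also the graded multiplicity of $\Delta(\nu)$ in $P(\la)$.

\begin{thm}\label{thm:graded}
If $(P_\la:M_\nu)=1$, then $d_{\la\nu}(q)=q^{\ell_{P(\la)}(\nu)}$. For $\la=\la(J,I)$, the exponent is the number of edges of $\Sigma(J,I)$ with top $\nu$. The two other nonzero polynomials occur in $\Bl_0$, and they are
\[
d_{-\omega,\,0}(q)=q+q^3,\qquad d_{(-1,1,1),\,\omega}(q)=2q^2 .
\]
The algebra $\bA$ is non-negatively graded, and $\bA_0$ is spanned by the idempotents.
\end{thm}

\begin{proof}
The map in Lemma~\ref{lem:num}(1) is homogeneous. Its source has graded rank $d_{\la\nu}(q)$, and its target has graded rank $d_{\la\nu}(q^{-1})$. The degree of its determinant therefore gives $d'_{\la\nu}(1)=\ell_{P(\la)}(\nu)$. This proves the first formula. For $\nu\ne\la$ the exponent is positive, by Lemma~\ref{lem:num}(2).

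In both exceptional cases $\ell=4$, so the two degrees add up to $4$. In the first case they differ by $2$, by \eqref{eq:V0}. In the second case, $M_\omega$ contains $M_{1,-1,1}\sh1$, which has the composition factor $L_{-1,1,1}\sh2$. The last assertion follows, since $\Hom(P_\la,P_\mu)$ has graded dimension $\sum_\nu d_{\la\nu}d_{\mu\nu}$.
\end{proof}

\subsection{Koszulity}
Let $M_\nu^\vee$ be the graded dual of $M_\nu$. Call a graded $\bA$-module $N$ \emph{linear} if $\Ext^n(N,M_\nu^\vee\sh j)=0$ for all $\nu$ and all $j\ne n$. Three observations follow from the definition.
\begin{itemize}
\item A module is linear if it has a resolution whose $n$th term is a Verma module shifted by $\sh n$.
\item If $N$ and $N'$ are linear and $N'\sh1\subseteq N$, then $N/N'\sh1$ is linear.
\item By duality, $L_\la$ is linear if and only if $\Ext^n(M_\nu,L_\la\sh j)=0$ for all $\nu$ and all $j>n$. The vanishing for $j<n$ holds because the grading is positive.
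\end{itemize}

\begin{lem}\label{lem:ray}
If $\la_2,\la_3\le0$, then $L_\la$ is linear.
\end{lem}

\begin{proof}
Choose a positive odd root $\gamma$ orthogonal to $\la$, such that $\gamma_i=-1$ whenever $i\in\{2,3\}$ and $\la_i=0$. We first construct an exact sequence
\begin{equation}\label{eq:ray}
\cdots\to M_{\la-2\gamma}\sh2\to M_{\la-\gamma}\sh1\to M_\la\to N\to0 .
\end{equation}

In $\Bl_0$ there are two cases. If $\la=-n\omega$ with $n\ge1$, then each term has two composition factors, and the sequence is clear. Otherwise $\gamma=(1,-1,-1)$ is the odd simple root. Right multiplication by its negative root vector, which has square zero, gives an exact complex by the PBW theorem. The shifts are given by Theorem~\ref{thm:graded}.

In $\Bl_{a,b}$, let $E=\{\nu,\nu'\}$ with $\nu=\la-j\gamma$, $j\ge0$, and $\nu'=\nu-\gamma$. We claim that
\begin{equation}\label{eq:ell}
\ell_P(\nu)=\ell_P(\nu')+1\qquad\text{for every $P=P(J,I)$ with }E\subseteq\Sigma=\Sigma(J,I).
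\end{equation}
The line of $E$ meets $\Sigma$ only in $E$, and so it contributes $1$ to the difference. A coordinate with the same nonzero sign in $\nu$ and $\nu'$ contributes nothing. A coordinate $i$ which vanishes at one end gives a second line through that end, the line of $s_iE$. By the choice of $\gamma$, there are four possibilities for $(\nu_i,\nu'_i)$.
\begin{itemize}
\item $i\ne1$ and $(-1,0)$. Then $i\notin J$, and $s_iE\subseteq\Sigma$ has bottom $\nu'$. Nothing is contributed.
\item $i\ne1$ and $(0,1)$. The edge $s_iE$ has top $\nu$, and $\{\nu',s_i\nu'\}$ has top $\nu'$. Both lie in $\Sigma$ or neither does.
\item $i=1$ and $(1,0)$. The edge $s_1E$ has top $\nu'$, and $\{\nu,s_1\nu\}$ has top $\nu$. Both lie in $\Sigma$ or neither does.
\item $i=1$ and $(0,-1)$. Then $1\notin J$, and $s_1E\subseteq\Sigma$ has bottom $\nu$. Nothing is contributed.
\end{itemize}
This proves \eqref{eq:ell}.

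Now work over $R/(\gamma)$. A generator of $\Hom(P(\nu'),\Delta(\nu))$ has degree $1$. By Lemma~\ref{lem:local}, over the fraction field it factors through $\Delta(\nu')$ and has simple image. Since the target is torsion free, it defines a map $\Delta(\nu')\sh1\to\Delta(\nu)$ over $R/(\gamma)$.

Apply $\Hom(P(J,I),-)$ to this map. The result is zero unless $E\subseteq\Sigma(J,I)$. In that case it is a nonzero map between free modules of rank one. By \eqref{eq:ell} their generators have the same degree, so it is an isomorphism. Specializing to $\C$ gives \eqref{eq:ray}.

In all cases $N$ is linear, and $[N:L_\mu]=m_{P(\mu)}(E_0)$ for $E_0=\{\la,\la+\gamma\}$. For $i=2,3$, one end of $E_0$ has negative $i$th coordinate. If $\la_1<0$, then only some $Q_n$ contains $E_0$, and $N=L_\la$.

If $\la_1\ge0$, then exactly two indecomposable projectives contain $E_0$, namely $P(\la)$ and some $Q_n=P(\mu)$. The factor $L_\mu$ of $N$ lies in degree $\ell_{Q_n}(\la)=1$ when $\la\ne0$. When $\la=0$ it also lies in degree $1$, since the copy in degree $3$ comes from $M_{-\gamma}\sh1$. As $\mu_1<0$ and $\mu_2,\mu_3\le0$, the module $L_\mu$ is linear. Hence so is $L_\la=N/L_\mu\sh1$.
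\end{proof}

\begin{lem}\label{lem:vogan}
Let $i\in\{2,3\}$ and $\la_i>0$. If $L_{s_i\la}$ is linear, then so is $L_\la$.
\end{lem}

\begin{proof}
Put $s=s_i$ and $L'=L_{s\la}$. The functor $\theta=(-\otimes_{R^s}R)\sh{-1}$ on graded $\bB$-modules is self-adjoint. By \eqref{eq:theta}, it preserves the sums of shifts of the $\bX(\mu)$. So it induces an exact self-adjoint functor $\Theta$ on graded $\bA_R$-modules, given by $\Hom(P,\Theta M)=\Hom(\theta P,M)$. In this proof extensions are taken over $\bA_R$. Note that $\Ext_{\bA_R}(\Delta(\nu),L)=\Ext_\bA(M_\nu,L)$ for simple $L$.

Normalize $\bV(\nu)$ to be $V\Delta(\nu)$. The reflection $s$ permutes the positive odd roots. So by Lemma~\ref{lem:verma}, the twist of $\bV(\nu)$ by $s$ is a shift of $\bV(s\nu)$. If $\nu_i>0$, the shift is $\sh1$, because $\ell_{Q_n}(\nu)=\ell_{Q_n}(s\nu)+1$ when $Q_n$ contains $\nu$. A module $X\otimes_{R^s}R$ is an extension of $X$ and its twist in either order. Hence Lemma~\ref{lem:faith} gives, for $\nu_i>0$,
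\begin{equation}\label{eq:ses}
\begin{gathered}
0\to\Delta(\nu)\sh1\to\Theta\Delta(\nu)\to\Delta(s\nu)\to0,\\
0\to\Delta(\nu)\to\Theta\Delta(s\nu)\to\Delta(s\nu)\sh{-1}\to0 .
\end{gathered}
\end{equation}
For $\nu_i=0$ it gives $\Theta\Delta(\nu)=\Delta(\nu)\sh1\oplus\Delta(\nu)\sh{-1}$.

Combine these formulae with \eqref{eq:theta} and Theorem~\ref{thm:graded}. If $\mu_i\le0$, then $\theta P(\mu)=P(\mu)\sh1\oplus P(\mu)\sh{-1}$. If $\mu_i>0$, then the graded Verma multiplicities of $\theta P(\mu)$ lie in $\N[q]$. So all its summands have non-negative shifts, and $P(s\mu)$ occurs without shift. Also $\Theta L_\mu=0$ for $\mu_i>0$.

It follows that the composition factors of $X=\Theta L'$ are $L'\sh{\pm1}$, together with factors $L_\mu\sh j$ for which $\mu_i>0$ and $j\le0$. Among the latter is $L_\la$. By adjunction, the head of $X$ has no factor with $\mu_i>0$. The lowest degree part of $X$ belongs to its head. Therefore $X$ has the three layers $L'\sh{-1}$, $U$, $L'\sh1$, where $U$ is semisimple in degree $0$ and contains $L_\la$.

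Let $j>n$, and suppose first that $\nu_i<0$. By adjunction, \eqref{eq:ses} and the linearity of $L'$, we have $\Ext^n(\Delta(\nu),X\sh j)=0$. Linearity also gives
\[
\Ext^{n-1}(\Delta(\nu),L'\sh{j-1})=0=\Ext^{n+1}(\Delta(\nu),L'\sh{j+1}).
\]
The long exact sequences for the three layers now give $\Ext^n(\Delta(\nu),U\sh j)=0$.

If $\nu_i\ge0$, we use $\Ext^\bullet(\Theta\Delta(\nu),L_\la\sh j)=0$. For $\nu_i=0$ this is what we need. For $\nu_i>0$ it gives
\[
\Ext^n(\Delta(\nu),L_\la\sh j)\cong\Ext^{n+1}(\Delta(s\nu),L_\la\sh{j+1})=0 .\qedhere
\]
\end{proof}

\begin{thm}\label{thm:koszul}
The Verma modules have linear projective resolutions, and $\bA$ is Koszul. The polynomials $\sum_n(-q)^n\dim\Ext^n_\OO(M_\nu,L_\la)$ form the inverse of the matrix $(d_{\la\nu}(q))$.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:ray} and~\ref{lem:vogan}, every simple module is linear. This is the first assertion, and the last one follows by taking graded Euler characteristics.

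Koszulity follows as in \cite{ADL03}. Filter a minimal projective resolution of $L_\la$ by the heights of the Verma factors. This filtration is finite in each homological degree. By linearity, each subquotient is homotopy equivalent to a sum of complexes $M_\nu\sh r[r]$. Since $\Ext^{n-r}(M_\nu\sh r,L_\mu\sh j)=0$ for $j\ne n$, we obtain $\Ext^n(L_\la,L_\mu\sh j)=0$ for $j\ne n$.
\end{proof}

\subsection{Jantzen filtrations}
The next corollary completes the proof of Theorem~\ref{thm:B}.

\begin{cor}
Let $\tau_0$ be a weight which is not orthogonal to any root. The Jantzen filtration of $M_\nu$ in the direction $\tau_0$ coincides with the grading filtration and with the radical filtration.
\end{cor}

\begin{proof}
The algebra $\bA$ is generated in degrees $0$ and $1$, and $M_\nu$ has a simple head. So the last two filtrations agree.

Put $\tau=t\tau_0$. On the component of $P(\la)$, the Jantzen filtration is defined by the matrix of Lemma~\ref{lem:num}(1). Its entry for basis vectors of degrees $j$ and $j'$ is a scalar multiple of $t^{(j+j')/2}$. Its determinant is nonzero, by the choice of $\tau_0$. This proves the corollary on every component which is concentrated in one degree.

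There remains the component with $d_{\la\nu}=q+q^3$. Here we must show that the linear entry does not vanish at $\tau_0$. That entry is the pairing $(v,v')$ of the generator $v$ in \eqref{eq:V0} with the generator $v'$ of the corresponding left module, which satisfies $u_1v'=x_1v'$. The Clifford relation gives $z\,(v,v')=x_1(vu_2,v')$. So $(v,v')$ is a scalar multiple of $x_1$. The scalar is nonzero, since otherwise $v'$ would pair to zero with both $v$ and $vu_2$.
\end{proof}

\section{Equivalences among the blocks $\Bl_{a,b}$}\label{sec:der}

\subsection{Two invariants}
We write $\overline P$ for $P/\m P$.

\begin{lem}\label{lem:inj}
The $\overline Q_n$ are exactly the indecomposable projective-injective modules of $\Bl$. The socle of each is isomorphic to its head.
\end{lem}

\begin{proof}
By \eqref{eq:theta} and the proof of Proposition~\ref{prop:theta}, $\overline Q_n$ is a summand of a module induced from a projective-injective $\go$-module. Induction agrees with coinduction, so $\overline Q_n$ is injective.

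Conversely, let $P$ be indecomposable and projective-injective. Its socle is not killed by $V$, by the proof of Lemma~\ref{lem:faith}. So $P$ is the dual of some $\overline Q_n$. It has the same character as $\overline Q_n$, and hence is isomorphic to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
The isomorphism $\D\cong D(2|1;\zeta^{-1})$ gives $\Bl_{a,b}\simeq\Bl_{b,a}$. Conversely, $\Hom(\overline Q_m,\overline Q_n)=0$ for $|m-n|>1$. The dimension of $\Hom(\overline Q_{n-1},\overline Q_n)$ is $4$ for $n\in\{-a,0,b\}$, and $8$ otherwise. By Lemma~\ref{lem:inj}, the category therefore determines the set $\{-a,0,b\}$ up to translation and reflection.
\end{proof}

\begin{prop}\label{prop:notder}
The block $\Bl_0$ is not derived equivalent to any $\Bl_{a,b}$.
\end{prop}

\begin{proof}
The map $P\mapsto m_P$ embeds the Grothendieck group of projectives in the lattice of finitely supported functions on $\Wt$. It takes the Euler form to the standard inner product.

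The image consists of the functions whose alternating sum along each line is zero. One inclusion follows from Lemma~\ref{lem:local}. For the other, take such a function supported on levels $|n|\le r$, with $r$ large. By unitriangularity, we can subtract a combination of the $m_P$ so that the support lies in $\{\nu_1=r\}$. Each line has just one vertex there, so the result is zero.

Two lines share at most one vertex. So the vectors of squared length $2$ in this lattice are supported on two vertices of one line, neither of which lies on another line. They form a root system with one irreducible component for each line. There are four components for $\Bl_0$ and eight for $\Bl_{a,b}$.
\end{proof}

\subsection{The projectives as $B'$-modules}
From now on $\Bl=\Bl_{a,b}$. Put $S^J=\Lambda[x_i\mid i\in J]$ and $U_n=1_nB'$.

\begin{lem}\label{lem:cliff}
Let $I$ be a $J$-interval, and let $X'(J,I)=\bigoplus_{[n,n+1]\subseteq I}U_n$. Up to isomorphism, there is a unique $B'\otimes_\Lambda S^J$-module structure on $X'(J,I)$ in which $x_i$, for $i\in J$, acts on each level $n\ne n_i$ by the scalar $\sgn(n-n_i)x_i\in O_n$. We have $VP(J,I)\cong X'(J,I)\otimes_{S^J}S$.
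\end{lem}

\begin{proof}
For $J=\{1,2,3\}$, the module $VP(J,I)$ is projective over $B'$. It has the stated summands by \eqref{eq:theta}, and the stated action because its Verma factors are dominant. For general $J$, restrict these modules to $S^J$ and decompose them as in the proof of \eqref{eq:descent}. This gives existence and the last assertion.

For uniqueness, we need only consider an interior level $n_i$ of $I$. Put $t=\omega-x_i$ and $\pi=\pi_{n_i}=t^2-x_i^2$. On this level $x_i$ acts by a matrix $y\in H_{n_i}$ with $y^2=t^2-\pi$. The adjacent levels force the diagonal entries of $y$ to be $t$ and $-t$ modulo $\pi$. Hence $y$ is not scalar, so its trace is zero, and
\[
y=\begin{pmatrix}t+\pi h&r\\ \pi r'&-t-\pi h\end{pmatrix},\qquad rr'=-1-2th-\pi h^2 .
\]
Thus $r$ and $r'$ are units. Conjugating by a unipotent matrix makes $h=0$, and conjugating by a diagonal matrix then makes $r=1$. Both matrices extend to automorphisms of $X'(J,I)$ which are scalar on every other level. So the structure is unique, with $y=\left(\begin{smallmatrix}t&1\\-\pi&-t\end{smallmatrix}\right)$.
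\end{proof}

\subsection{Derived equivalences}
The next theorem, together with $\Bl_{a,b}\simeq\Bl_{b,a}$ and Proposition~\ref{prop:notder}, proves Theorem~\ref{thm:A}(3).

\begin{thm}
The blocks $\Bl_{a,b}$ and $\Bl_{a,b+1}$ are derived equivalent.
\end{thm}

\begin{proof}
Objects attached to $\Bl_{a,b+1}$ are marked by $\sharp$. Two-term complexes lie in degrees $-1$ and $0$, and morphisms of complexes are taken up to homotopy.

\emph{Step 1: complexes over $B'$.} Put $T_b=U_b[1]$ and $T_{b\pm1}=(U_b\to U_{b\pm1})$, where the maps are the off-diagonal generators. Put $T_n=U_n$ for all other $n$. Proposition~\ref{prop:B} gives
\[
\End(T_{b-1})=O_{b-1}\times_{S/(\omega)}O_{b+1},\quad \Hom(T_{b-1},T_b)=O_{b+1},\quad \Hom(T_b,T_{b-1})=\pi_{b+1}O_{b+1}.
\]
The symmetric formulae hold for $T_{b+1}$, with $O_{b+2}$ and $O_b$ in place of $O_{b-1}$ and $O_{b+1}$. There are no maps between $T_{b-1}$ and $T_{b+1}$, and the remaining spaces are unchanged. So $\bigoplus\Hom(T_m,T_n)$ is the algebra of Proposition~\ref{prop:B} with the levels $b$ and $b+1$ exchanged. This is the $\Lambda$-algebra $B'^\sharp$.

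\emph{Step 2: complexes of projectives.} Let $\E$ be the set of modules $P(J,[b,b+1])$ with $J\subseteq\{1,2\}$. For such a module $P$, put $T(J,I)=P[1]$. If $I$ contains neither $b$ nor $b+1$, put $T(J,I)=P(J,I)$. In both cases put $I^\sharp=I$. In the remaining cases, define
\[
T(J,I)=\big(P(J\setminus\{3\},[b,b+1])\to P(J,I)\big)
\]
by means of the following map $\phi\colon U_b\to X'(J,I)$.
\[
\begin{array}{c|c|c|c}
J&I&\phi&I^\sharp\\ \hline
3\notin J&[m,b]&\text{the generator }U_b\to U_{b-1}&[m,b]\\
3\notin J&[b+1,b+2]&\text{the generator }U_b\to U_{b+1}&[b+1,b+2]\\
3\in J&[m,b+1]&\text{the inclusion of }U_b&[m,b]\\
3\in J&[b+1,b+2]&\text{the generator }U_b\to U_{b+1}&[b,b+2]
\end{array}
\]
For $j\in J\cap\{1,2\}$, the map $\phi$ commutes with $x_j$, which acts on the levels $b$ and $b+1$ by the scalar $x_j$. When $3\in J$, we extend $\phi$ to an $S^J$-linear map on $U_b\oplus U_bx_3$. In this way we obtain, in every case, a complex $T'(J,I)$ of $B'\otimes S^J$-modules. Its base change to $S$ defines $T(J,I)$, by Lemmas~\ref{lem:cliff} and~\ref{lem:faith}(1).

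As complexes over $B'$, we have
\begin{equation}\label{eq:Tres}
T'(J,I)\simeq\bigoplus_{[n,n+1]\subseteq I^\sharp}T_n .
\end{equation}
This is clear for $3\notin J$. In the third row, cancel the summand $U_b$ and use that the off-diagonal entries of $y$ are generators. In the fourth row, $x_3\phi$ is the composite of $\phi$ with an endomorphism of $U_b$, so $T_b$ splits off. Note that $I\mapsto I^\sharp$ is a bijection onto the $J$-intervals of $\Bl_{a,b+1}$.

\emph{Step 3: the complexes $\overline{T(J,I)}$ form a tilting collection.} They clearly generate the homotopy category. By \eqref{eq:Tres}, their differentials are surjective on $1_b$-components.

Let $J'\subseteq\{1,2\}$, and let $c_j=(x_j,x_j)\in1_bB'1_b$ for $j=1,2$. For a $B$-module $X$, the space $\Hom_B(VP(J',[b,b+1]),X)$ is the subspace of $X1_b$ on which $x_j=c_j$ for all $j\in J'$. Let $X=X'\otimes_{S^J}S$ be a term of $VT(J,I)$. For $j\in J$ the condition is automatic. For $j\notin J$, the vectors satisfying it are the multiples of $x_j+c_j$. So the subspace is an exact functor of $X'1_b$. Hence every map from $\E$ to the term in degree $0$ factors through the differential. This remains true modulo $\m$, and it shows that there are no morphisms of degree $1$.

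A morphism of degree $-1$ is a map from the cokernel of a differential to some $\overline P$ with $P\in\E$. The cokernel has no composition factor isomorphic to the head of $\overline Q_b$. On the other hand, $VP$ embeds in $VQ_b=V(\prod_{j\in J}\theta_j)P$ with $S$-free quotient, where $P=P(J,[b,b+1])$. Since $V$ kills no nonzero submodule of $\overline P$, this gives $\overline P\subseteq\overline Q_b$. By Lemma~\ref{lem:inj}, the socle of $\overline P$ is the head of $\overline Q_b$. So the morphism is zero.

It follows that the morphism spaces between the $T(J,I)$ are $S$-free, and that they reduce to those between the $\overline{T(J,I)}$. By derived Morita theory \cite{Ri89,Ke94}, it remains to identify the algebra which they form with $A^\sharp$.

\emph{Step 4: the endomorphism algebra.} The functor $F=\bigoplus_n\Hom_{B'}(T_n,-)$ takes complexes of $B$-modules to $B^\sharp$-modules. By \eqref{eq:Tres}, $FT'(J,I)$ is the projective $B'^\sharp$-module required in Lemma~\ref{lem:cliff} for $(J,I^\sharp)$.

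The signs in that lemma are unchanged, except for the sign of $x_3$ on the old level $b+1$, when $3\in J$. There $x_3$ has both eigenvalues $\pm x_3$ in degree $-1$, and only $+x_3$ in degree $0$. So it acts by $-x_3$ on the cohomology, as is required on the new level $b$. Hence
\[
F\,VT(J,I)\cong VP^\sharp(J,I^\sharp).
\]
By Lemma~\ref{lem:faith}(1), it suffices to show that $F$ is fully faithful on the complexes $VT(J,I)$. The morphism spaces on both sides are free, so we may check this at each $\p$.

If $\p$ is not one of the $(x_i)$, then $S_\p$ is unramified over $\Lambda$. By \eqref{eq:Tres}, $VT(J,I)_\p$ is then a summand of a sum of complexes $T_n\otimes_\Lambda S_\p$. So $F$ is fully faithful by Yoneda's lemma.

Let $\p=(x_i)$. Each block of $B_\p$ lies on one level, and it is Morita equivalent to $S_\p$ or to the Gorenstein ring $\End(P_E)$. Outside the levels $b$ and $b+1$, the complexes are modules, and $F$ is a Morita equivalence. On these two levels the differentials are surjective, and $F$ is $H^{-1}$ followed by a Morita equivalence. There are two cases.

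For $i=1,2$ the differentials split. Indeed, both terms are projective if $i\notin J$, and both are sums of copies of the same $V\Delta(\nu)_\p$ if $i\in J$. So $H^{-1}$ is fully faithful.

For $i=3$, the terms in degree $-1$ are projective. Over a Gorenstein order they are also injective among lattices. So every map between the kernels extends to a map of complexes. A map of complexes which vanishes on the kernel is null-homotopic, because the differential is surjective. So $H^{-1}$ is again fully faithful.
\end{proof}

\end{document}
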